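# Isomorphism of quantum lens spaces in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the quantum lens spaces with weights coprime to the group order r, for every r and in every dimension, by explicit congruences on the weights. This settles a counting conjecture of Jensen, Klausen and Rasmussen: it holds for squarefree r and fails otherwise. We also treat weights whose gcds with r are pairwise coprime. For these we reduce the problem to prime powers, and we solve it explicitly in all dimensions for cubefree r, and for all r up to dimension 9. This extends and corrects the 7-dimensional classification of Gotfredsen and Zegers.

## 1. Introduction

Fix $q\in(0,1)$. For $r\ge2$, $n\ge1$ and positive integers $m=(m_0,\dots,m_n)$, write $L(r;m)=C(L_q^{2n+1}(r;m))$. This is the fixed point algebra of the action $z_j\mapsto e^{2\pi i m_j/r}z_j$ of $\mathbb Z/r$ on the Vaksman–Soibelman sphere. Put $d_i=\gcd(m_i,r)$, and let $\varphi$ be Euler's function.

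### Previous results

The isomorphism problem was raised by Hong and Szymański [HS]. The algebras are graph algebras [HS, BS, GZ], so each instance is decidable [ERRS2]. The explicit results known to me are the following; see also the summary in [EZ].

- Eilers, Restorff, Ruiz and Sørensen [ERRS1] solved the case $n\le3$ with all $d_i=1$.
- For all $d_i=1$, Jensen, Klausen and Rasmussen [JKR] found the least dimension in which the weights matter. They proved that there are at least $\prod_{p\mid r}(p-1)^{(n+1-p)_+}$ classes, where $a_+=\max(a,0)$. They conjectured equality when $4\nmid r$.
- Gotfredsen and Zegers [GZ, Theorems 5.1 and 5.3] treated $n\le3$ with exactly one $d_i>1$.

### New results

**Theorem A.** Let all $m_i,m_i'$ be coprime to $r$. Then $L(r;m)\cong L(r;m')$ if and only if
$$m_im_{i+1}\cdots m_{i+\varphi(p^j)-1}\equiv m'_im'_{i+1}\cdots m'_{i+\varphi(p^j)-1}\pmod{p^j}\tag{1}$$
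for every prime power $p^j>1$ dividing $r$ and every $i$ with $p^{j-1}\le i\le n+1-p^j$. The number of isomorphism classes is
$$\prod_{p^k\| r}\Big((p-1)^{(n+1-p)_+}\prod_{j=2}^k p^{(n+2-p^j-p^{j-1})_+}\Big).$$

So the bound of [JKR] is an equality for all $n$ exactly when $r$ is squarefree. Their conjecture first fails in dimension 23: for $r=9$ there are $3\cdot2^9$ classes rather than $2^9$.

Call $m$ *separated* if $d_0,\dots,d_n$ are pairwise coprime. All the cases above are separated. For fixed $r$ and separated weights, the $d_i$ are isomorphism invariants (§2). **From now on, $m$ and $m'$ are separated and have the same $d_i$.**

**Theorem B.** $L(r;m)\cong L(r;m')$ if and only if $L(p^k;m)\cong L(p^k;m')$ for every $p^k\|r$.

A prime $p\mid r$ divides at most one weight. If it divides none, Theorem A applies. The next theorem covers the other case.

**Theorem C.** Let $r=p^k$ and $d_\ell=K=p^s>1$. Put $e=(p-1)K$, and assume that $k\le s+1$ or $n\le pe$.

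(a) Let $\ell\ge1$. Put $\hat\imath=i$ for $i\le\ell$ and $\hat\imath=i+K-1$ for $i>\ell$. Then $L(r;m)\cong L(r;m')$ if and only if there is an integer $a$ prime to $p$ such that

- (C1) $m_i'\equiv am_i\pmod K$ for $1\le i\le n-1$,

and, in case $k>s$ and $n>e$, also

- (C2) $m'_\ell\equiv am_\ell\pmod{pK}$ if $\ell<n$;
- (C3) $\prod_{i\le h<j,\ h\ne\ell}\ m'_h(am_h)^{-1}\equiv1\pmod{pK}$ whenever $K\le\hat\imath<\hat\jmath\le n$ and $e\mid\hat\jmath-\hat\imath$.

(b) Let $\ell=0$. Then $L(r;m)\cong L(r;m')$ if and only if (1) holds for $1\le j\le k$ and $p^{j-1}<i\le n+1-p^j$, and, in case $k>s$ and $n>e$, also $m_1\cdots m_e\equiv m_1'\cdots m_e'\pmod p$.

Theorems A–C classify separated weights explicitly in each of these cases:

- in all dimensions, if $r$ is cubefree;
- up to dimension 9, for every $r$;
- up to dimension 37, if all $d_i$ are odd.

When $k\ge s+2$ and $n>pe$, we obtain only the linear criterion of §3. Non-separated weights are not treated. Putting $n=3$ in the theorems gives the following.

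**Corollary D.** Let $n=3$. Put $\delta=3$ if $3\mid r$ and $3\nmid m_0m_1m_2m_3$, and $\delta=1$ otherwise. Then $L(r;m)\cong L(r;m')$ if and only if $m_1m_2'\equiv m_1'm_2\pmod{\delta d_3}$.

This also corrects [GZ, Theorem 5.3]. That statement distinguishes $L(5;(1,1,1,5))$ from $L(5;(2,2,2,10))$, although they are the same subalgebra of the sphere. The discrepancy arises because an isomorphism may permute the ideals belonging to the exceptional weight. Lemma 3 determines the possible permutations.

## 2. Ladders

We use two known results.

**The graph** [GZ, Theorem 3.7]. Take vertices $(i,c)$, with *level* $0\le i\le n$ and $c\in\mathbb Z/r$, and one edge $(i,c)\to(j,c+m_i)$ for each $j\ge i$. Let $\tilde\Gamma$ be the part reachable from $(0,0)$. Mark its vertices with $0\le c<d_i$; there is one on each cycle. Let $\Gamma$ have the marked vertices as vertices, and as edges the paths between them with no marked interior vertex. Then $L(r;m)\cong C^*(\Gamma)$.

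For separated weights, $\Gamma$ has one vertex at level 0 and $d_i$ vertices at level $i\ge1$. Each vertex has exactly one loop, and all other edges raise the level. There are $r/(d_id_{i+1})$ edges from each vertex of level $i$ to each vertex of level $i+1$.

**The classification theorem** ([ERRS1, Theorem 7.1], [ERRS2, §14]). For such graphs put $\partial_\Gamma=1-A_\Gamma^{T}$, where $A_\Gamma$ is the adjacency matrix. Then $C^*(\Gamma)$ and $C^*(\Gamma')$ are stably isomorphic if and only if the following holds. After identifying the vertices by *some* isomorphism of the reachability orders, there are integer matrices $\alpha,\beta$ with $\beta\partial_\Gamma=\partial_{\Gamma'}\alpha$, each sending every vertex $v$ to $v$ plus a combination of other vertices reachable from $v$. The algebras are isomorphic if and only if $\beta$ can also be chosen to preserve the class of the sum of all vertices in the cokernel.

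The last condition is automatic here. The image of $\partial_\Gamma$ has no level 0 component, so $\beta$ may be changed on the level 0 vertex by any combination of the other vertices.

The order determines $n$ and $d_1,\dots,d_n$. The entries $r/(d_id_{i+1})$ are also preserved, so for fixed $r$ the number $d_0$ is an invariant too.

### A filtered complex

Let $R=\mathbb Z[t]/(t^r-1)$, $x_i=1-t^{m_i}$, $x_i'=1-t^{m_i'}$ and $N=\sum_{c=0}^{r-1}t^c$. Let $R_0\subset R$ be spanned by the powers of $t^{m_0}$, and let $R_i=R$ for $i\ge1$. Put
$$Z_i=\ker(x_i|_{R_i}),\qquad Q_i=R_i/x_iR_i.$$
These groups are the same for $m$ and $m'$. Both have bases indexed by the cosets of $\langle t^{m_i}\rangle$ lying in $R_i$: the coset sums for $Z_i$, and the classes of coset representatives for $Q_i$.

Define a two-term complex $C(m)$ by
$$\partial:\bigoplus_{i=0}^nR_i\epsilon_i\to\bigoplus_{i=0}^nR_iE_i,\qquad \partial(g\epsilon_i)=x_igE_i-gE_{i+1},\qquad E_{n+1}=0.\tag{2}$$
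Filter it by the subcomplexes of levels $\ge i$. The $i$th graded piece has kernel $Z_i$ and cokernel $Q_i$.

This complex is $\partial_{\tilde\Gamma}$ in the bases $t^c\epsilon_i=(i,c)$ and $t^cE_i=\sum_{j\ge i}(j,c)$. The block of $\partial_{\tilde\Gamma}$ on the unmarked vertices is unipotent. Hence filtration-preserving row and column operations split off an identity complex. They leave the Schur complement, which is $\partial_\Gamma$, and they match the bases of $Z_i$ and $Q_i$ with the marked vertices.

Thus $L(r;m)\cong L(r;m')$ if and only if there is a filtered chain map $C(m)\to C(m')$ that, for each $i$, induces the same permutation $\sigma_i$ of the bases of $Z_i$ and $Q_i$.

The rest of this section also applies with coefficients in the $p$-adic integers $\mathbb Z_p$. Endomorphisms are linear over the coefficients, and need not be $R$-linear.

Given $\kappa_i\in\operatorname{End}Z_i$ and $\lambda_i\in\operatorname{End}Q_i$, a *ladder* from $m$ to $m'$ is a sequence $T_1,\dots,T_n\in\operatorname{End}R$ such that

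- (L1) $T_ix_i=x_i'T_{i+1}$ for $1\le i<n$;
- (L2) $T_i$ induces $\lambda_i$ on $Q_i$ for $1\le i\le n$;
- (L3) $T_i$ restricts to $\kappa_{i-1}$ on $Z_{i-1}$ for $1\le i\le n$.

The ladder is *strict* if all $\kappa_i,\lambda_i$ are identities.

**Lemma 1.** A filtered chain map inducing the $\kappa_i,\lambda_i$ exists if and only if a ladder exists.

*Proof.* Suppose a ladder is given. Since $Z_n$ is a direct summand of $R$, we can choose $T_{n+1}$ extending $\kappa_n$ with $T_nx_n=x_n'T_{n+1}$. For $i\ge1$ put
$$\alpha(g\epsilon_i)=(T_{i+1}g)\epsilon_i,\qquad\beta(gE_i)=(T_ig)E_i.$$
At level 0 write $R_0=Z_0\oplus W=x_0W\oplus W'$. Let $\alpha$ be $\kappa_0$ on $Z_0\epsilon_0$ and zero on $W\epsilon_0$. Put $\beta(x_0wE_0)=(T_1w)E_1$ for $w\in W$, and let $\beta$ lift $\lambda_0$ on $W'E_0$. Then $(\alpha,\beta)$ is the required chain map.

Conversely, let $(\alpha,\beta)$ be given. On levels $j\ge i$ define $\rho_i(gE_j)=x_i'\cdots x_{j-1}'g$. Put $S_ig=\rho_i\beta(gE_i)$, and let $\alpha_ig$ be the $\epsilon_n$-coordinate of $\alpha(g\epsilon_i)$. Applying $\rho_i$, respectively $\rho_{i+1}$, to $\beta\partial(g\epsilon_i)=\partial'\alpha(g\epsilon_i)$ gives
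$$S_ix_i-x_i'S_{i+1}=x_i'\cdots x_n'\alpha_i\qquad(1\le i<n),$$
$$S_{i+1}g=\kappa_ig-x_{i+1}'\cdots x_n'\alpha_ig\qquad(g\in Z_i,\ 0\le i<n).$$
Extend $\alpha_0$ to $Y_1\in\operatorname{End}R$, and put $Y_{i+1}=Y_ix_i+\alpha_i$. Then $T_i=S_i+x_i'\cdots x_n'Y_i$ is a ladder. ∎

**Remark 2.** It suffices to have (L3) for $i=1$ modulo $x_1'\cdots x_n'R$. Indeed, for any $Y\in\operatorname{End}R$, adding $x_i'\cdots x_n'Yx_1\cdots x_{i-1}$ to each $T_i$ preserves all the other conditions.

We take adjoints $T^*$ with respect to the perfect pairing on $R$ given by the coefficient of $t^0$ in $gh$. Multiplication operators are self-adjoint. Taking adjoints reverses a ladder and exchanges conditions on kernels with conditions on cokernels.

## 3. Reduction to prime powers

**Lemma 3.** Suppose a ladder over $\mathbb Z$ has $\kappa_i=\lambda_i=\sigma_i$ for permutations $\sigma_i$. Let $\ell\ge1$. Then
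$$\sigma_\ell(c+m_i)=\sigma_\ell(c)+m_i'\qquad(c\in\mathbb Z/d_\ell,\ 1\le i\le n-1).$$

*Proof.* The case $i=\ell$ is trivial. Write $d=d_\ell$ and $\sigma=\sigma_\ell$. Let $\pi:R\to\bar R=R/x_\ell R$ be the projection, and let $\bar N=\sum_{c=0}^{d-1}t^c\in\bar R$. Let $r'$ be the largest divisor of $r$ prime to $d$, and let $\omega\in R[1/r']$ be the average of the subgroup of order $r'$. Then $\pi\omega=\pi$.

For $i\le\ell$, the map $\pi T_i$ kills $x_i\cdots x_\ell R$. The weights other than $m_\ell$ are prime to $r/r'$, so $x_i\cdots x_\ell\,\omega R_{\mathbb Q}=x_\ell\,\omega R_{\mathbb Q}$. Hence $\pi T_i\omega=\bar T_i\pi$ for an endomorphism $\bar T_i$ of $\bar R[1/r']$. We have
$$\bar T_\ell=\sigma,\qquad \bar T_ix_i=x_i'\bar T_{i+1},\qquad \bar T_i\bar N=\bar N.$$
For $i\ge2$ the last equation follows from $T_iN=N$. For $i=1$, use that the basis element $z$ of $Z_0$ is fixed by $T_1$. Evaluation at characters shows that $N-d_0z\in x_1\cdots x_\ell R_{\mathbb Q}$, so $\pi T_1N=\pi N$.

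Suppose $i<\ell$ and $\bar T_{i+1}=\sigma$. The element $\theta=\sum_{b=0}^{d-1}b\,t^{bm_i}$ satisfies $x_i\theta=\bar N-d$. Therefore
$$x_i'\sigma\theta=\bar T_i(\bar N-d)\equiv\bar N\pmod d.$$
Comparing coefficients of $t^c$ gives $\sigma^{-1}(c)-\sigma^{-1}(c-m_i')=m_i$, which is the assertion for $i$.

It follows that $\sigma x_i=x_i'\sigma$. So $\bar T_i-\sigma$ kills both $x_i\bar R$ and $\bar N$, and is zero. Descending induction now handles all $i<\ell$. For $i>\ell$, apply the same argument to $T_n^*,\dots,T_{\ell+1}^*$, which fix $N$ by (L2). ∎

**Proposition 4.** $L(r;m)\cong L(r;m')$ if and only if there is a unit $a$ modulo $r$ such that

1. $m_i'\equiv am_i\pmod{d_1\cdots d_n}$ for $1\le i\le n-1$;
2. for each $p^k\|r$ there is a strict ladder from $am$ to $m'$ over $\mathbb Z_p[t]/(t^{p^k}-1)$.

*Proof.* If $n\le2$, choose $a$ with $am_1\equiv m_1'\pmod r$. Then $T_i=1$ is a strict ladder from $am$ to $m'$. Since $L(r;am)=L(r;m)$, both sides hold.

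Let $n\ge3$, and suppose the algebras are isomorphic. By Lemma 3, each $\sigma_\ell$ with $\ell\ge1$ is affine. By the Chinese remainder theorem they are all induced by one map $\psi:t^c\mapsto t^{ac+b}$, with $a$ a unit and $d_0\mid b$. Then condition 1 holds, and $(T_i\psi^{-1})$ is a strict ladder from $am$ to $m'$. Conversely, such a ladder gives an isomorphism.

It remains to show that a strict ladder over $\mathbb Z$ exists exactly when condition 2 holds. Rename $am$ as $m$. The ladder conditions are integer linear equations. By Smith normal form they are solvable over $\mathbb Z$ if and only if they are solvable over every $\mathbb Z_p$.

The ring $R\otimes\mathbb Z_p$ is a product of local rings. The principal factor, with idempotent $\omega$, is $\mathbb Z_p[t]/(t^{p^k}-1)$. Here $k=0$ is allowed, and in that case $T_i=1$ is a strict ladder on it.

In any other factor, $t$ has order greater than 1 in the residue field. Since the weights are separated, at most one $x_\ell$ is a non-unit there. Such a factor always carries a strict ladder:

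- If $\ell\ge1$, take $T_{\ell+1}=1$. Define $T_\ell$ by $T_\ell x_\ell=x_\ell'$ and by the identity on a complement of the image of $x_\ell$.
- If $\ell=0$, or if there is no non-unit, take $T_1=1$.

Then (L1) determines the other $T_i$, and the remaining conditions are vacuous. Thus condition 2 is sufficient.

Conversely, given a strict ladder over $\mathbb Z$, the maps $\omega T_i\omega$ satisfy all conditions on the principal factor, except possibly (L3) for $i=1$. Let $z\in Z_0$. On a non-principal factor where $z\neq0$, the elements $x_1,\dots,x_n$ are units. So $(1-\omega)z$ is divisible by $x_1\cdots x_n$, and its image under $T_1$ is divisible by $x_1'\cdots x_n'$. Remark 2 applies. ∎

The conditions at $p$ involve only $a$ modulo $p^k$. **Theorem B follows** by the Chinese remainder theorem.

### Linearisation

From now on $r=p^k$, $A=\mathbb Z_p[t]$, $x=1-t$, and $R=A/(t^{p^k}-1)$, a local ring.

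After changing weights modulo $r$ if necessary, write $m_i=d_i\mu_i$ with $p\nmid\mu_i$. Then $x_i=w_i(1-t^{d_i})$, where $w_i$ is a unit congruent to $\mu_i$ modulo $1-t^{d_i}$. Define units $G_i$ by $G_{i+1}=G_iw_i$. Normalise them by $G_\ell=1$ if $d_\ell>1$ for some $\ell\ge1$, and by $G_1=1$ otherwise. Do the same for $m'$.

Let $D\subset\mathbb Z_p^n$ be the module of those $u$ for which there is a ladder from $(d_0,\dots,d_n)$ to itself with $\lambda_i$ and $\kappa_{i-1}$ equal to the scalar $u_i$. The substitution $T_i\mapsto G_i'T_iG_i^{-1}$ shows that
$$\text{a strict ladder from $m$ to $m'$ exists}\iff u\in D,\tag{3}$$
where $u$ is any vector of units with $u_{i+1}/u_i=\mu_i'/\mu_i$.

It remains to compute $D$, so henceforth $x_i=1-t^{d_i}$. We shall use that the cyclotomic polynomials satisfy
$$\Phi_{p^j}(t)=x^{\varphi(p^j)}+p\eta_j,\qquad \eta_j\in1+xA.\tag{4}$$

## 4. Proof of Theorem A

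Here all $x_i=x$. Regard $N=N_k$ as a polynomial in $x$. Its constant term is $p^k$.

The ring $R$ is the fibre product of $\Lambda=A/(N)$ and $\mathbb Z_p$ over $\mathbb Z/p^k$. So a map $T_i$ satisfying (L2) and (L3) is the same as an endomorphism of $\Lambda$ inducing $u_i$ on $\Lambda/x\Lambda$. Since $x$ is injective on $\Lambda$, condition (L1) says that $T_i=x^{1-i}T_1x^{i-1}$ there.

Endomorphisms of $G=\Lambda/x^n\Lambda$ lift to the free module $\Lambda$. Therefore $u\in D$ if and only if some $T\in\operatorname{End}G$ satisfies
$$(T-u_i)\,x^{i-1}G\subset x^iG\qquad(1\le i\le n).\tag{5}$$

For $g,h\in G$, let $\langle g,h\rangle\in\mathbb Q_p/\mathbb Z_p$ be the coefficient of $x^{n-1}$ in the power series $gh/N$. Then $\langle x^a,x^b\rangle$ is $0$ for $a+b\ge n$ and $p^{-k}$ for $a+b=n-1$. Since $x^aG/x^{a+1}G\cong\mathbb Z/p^k$ for $a<n$, the pairing is perfect and $(x^aG)^\perp=x^{n-a}G$.

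Put $S=\mathbb Z_p[[x,y]]$, $\mathfrak m=(x,y)$ and $J_k=(N_k(x),N_k(y))$. Via $x^ay^b\mapsto\langle Tx^a,x^b\rangle$, the solutions of (5) correspond to the homomorphisms
$$S/(J_k+\mathfrak m^n)\to\mathbb Q_p/\mathbb Z_p\quad\text{with}\quad x^{i-1}y^{n-i}\mapsto u_i/p^k.$$
Let $I_k\subset\mathbb Z_p[x,y]$ be the ideal of initial forms of $J_k$. Its degree $h$ part consists of the forms of degree $h$ in $J_k+\mathfrak m^{h+1}$. Since $\mathbb Q_p/\mathbb Z_p$ is injective, we obtain
$$u\in D\iff \sum_i c_iu_i\equiv0\!\!\pmod{p^k}\ \text{ whenever }\ \sum_ic_ix^{i-1}y^{n-i}\in I_k.\tag{6}$$

The next proposition is closely related to the known structure of the graded ring of an abelian group ring [PV, H, BT]. We prove the form we need.

**Proposition 5.** The ideal $I_k$ is generated by $p^k$ and the forms $p^{k-j}h_j$ for $1\le j\le k$, where
$$h_j=(xy)^{p^{j-1}-1}\big(x^{\varphi(p^j)}-y^{\varphi(p^j)}\big).$$

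*Proof.* Put $w=x^py-xy^p$ and $H_j=w^{p^{j-1}}/(xy)$, so that $\deg H_j=p^j+p^{j-1}-2$. Define $\mathfrak J_0=(1)$ and $\mathfrak J_k=p\mathfrak J_{k-1}+(H_k)$.

*Step 1: $\mathfrak J_k$ is the ideal in the statement.* Let $1\le i<p^{k-1}$, and choose $a$ with $p^a\le i<p^{a+1}$. Then $H_{a+1}$ divides $w^i/(xy)$. Both $\binom{p^{k-1}}i$ and $p^{p^{k-1}-i}$ are divisible by $p^{k-1-a}$. Hence
$$\binom{p^{k-1}}i\frac{w^i}{xy}\in p\mathfrak J_{k-1},\qquad p^{p^{k-1}-i}\,\frac{w^i}{xy}\in p\mathfrak J_{k-1}.\tag{7}$$
Now $xy\,h_k=(w+xy^p)^{p^{k-1}}-(xy^p)^{p^{k-1}}$. So $h_k\equiv H_k$ modulo $p\mathfrak J_{k-1}$, and the claim follows by induction.

Steps 2 and 3 prove $\mathfrak J_k\subset I_k$ by induction on $k$.

*Step 2: $p\mathfrak J_{k-1}\subset I_k$.* For $k=1$ this says $p\in I_1$, which is clear. Let $k\ge2$ and write $\varphi=\varphi(p^k)$. Since $N_k=N_{k-1}\Phi_{p^k}$, equation (4) gives
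$$pJ_{k-1}\subset J_k+\mathfrak m^{\varphi}J_{k-1}.\tag{8}$$
By induction, each of the generators $p^{k-1}$ and $p^{k-1-j}H_j$ of $\mathfrak J_{k-1}$ is the initial form of some $g\in J_{k-1}$. Its degree $\delta$ is less than $2p^{k-1}\le2\varphi$.

Put $c=p^{k-1}-1$ and $\delta'=(\delta-c)_+$. Modulo $p$, the element $g$ lies in $(x^c,y^c)\cap\mathfrak m^\delta=(x^c,y^c)\mathfrak m^{\delta'}$. So $g=g_0+pg_1$ with $g_0\in\mathfrak m^{\delta'}J_{k-1}$. Also $g_1\in J_{k-1}$, because $S/J_{k-1}$ is torsion-free.

Apply (8) once to $g_0$ and twice to $g_1$. Since $\varphi>c$, we get
$$pg\in J_k+\mathfrak m^{\delta'+\varphi}+\mathfrak m^{2\varphi}\subset J_k+\mathfrak m^{\delta+1}.$$

*Step 3: $H_k\in I_k$.* Put $X=1-x$ and $Y=1-y$. The ring $S/J_k$ embeds in the functions on pairs $(X,Y)$ of nontrivial $p^k$th roots of unity. Let $\Omega=\{z\in\mathbb Z_p:z^p=z\}$ and
$$W=\prod_{b=0}^{p^{k-1}-1}W_b,\qquad W_b=(Y-X^{pb})\prod_{z\in\Omega}(X-Y^{z+pb}).$$
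In any pair of $p^k$th roots of unity, either $X$ is a power of $Y$ or $Y$ is a power of $X^p$. So $W$ vanishes on all such pairs. As $xy$ divides $W_0$, we get $W/(xy)\in J_k$.

Up to sign, the initial form of $W_0$ is $w$, and that of each $W_b$ is congruent to $w$ modulo $p$. By (7), the initial form of $W/(xy)$ is $\pm H_k$ modulo $p\mathfrak J_{k-1}$. Step 2 now gives $H_k\in I_k$.

*Step 4: equality.* Put $B=\mathbb Z_p[x,y]/I_k$ and $B'=\mathbb Z_p[x,y]/\mathfrak J_k$. Both are killed by $p^k$. For $0\le a<k$ there are graded surjections
$$\mathbb F_p[x,y]/(H_{k-a})\to p^aB'/p^{a+1}B'\to p^aB/p^{a+1}B.$$
It suffices to show that the composites are injective.

In each large degree the sources have total dimension $\Delta=\sum_{j=1}^k\deg H_j$. If a form $g$ is nonzero modulo $(p,H_j)$, then for every $h$ so is one of $gx^h$, $gy^h$. So if some composite had a kernel, $B$ would have length at most $\Delta-1$ in every large degree.

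On the other hand, $S/J_k$ has finite index in a product of rings $\mathbb Z_p[\zeta_{p^j}]$, one for each Galois orbit of pairs $(X,Y)$. The number of pairs in which the larger order is $p^j$ is
$$(p^j-1)^2-(p^{j-1}-1)^2=\varphi(p^j)\deg H_j.$$
So there are $\Delta$ factors. In each factor, $\mathfrak m$ generates the maximal ideal. Hence $S/(J_k+\mathfrak m^h)$ has length at least $\Delta h-O(1)$. This length equals the length of $B$ in degrees below $h$, so no composite has a kernel. ∎

By (6) and Proposition 5, $u\in D$ if and only if
$$u_i\equiv u_{i+\varphi(p^j)}\pmod{p^j}\qquad(1\le j\le k,\ \ p^{j-1}\le i\le n+1-p^j).\tag{9}$$
By (3) this is condition (1), which is unchanged when $m$ is multiplied by a unit. Proposition 4 now gives the criterion in Theorem A.

The number of classes at $p$ is the index of the subgroup (9) in $((\mathbb Z/p^k)^\times)^n$. For each $j$ there are $(n+2-p^j-p^{j-1})_+$ conditions, each determining a different entry from an earlier one. For $j\ge2$ they already hold modulo $p^{j-1}$, by the conditions for $j-1$. Choosing $u$ one $p$-adic digit at a time, we see that each condition contributes a factor $p-1$ if $j=1$ and a factor $p$ if $j\ge2$. This proves Theorem A. ∎

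## 5. Proof of Theorem C

In $A$ put
$$\xi=1-t^K=x\nu,\qquad f_k=1-t^{p^k}=\xi\Theta_k,\qquad \Phi=\Theta_{s+1}=\Phi_{pK}(t).$$
By (4),
$$\Theta_k\equiv p\eta_k\Theta_{k-1}\pmod{x^n}\qquad\text{if }k>s\text{ and }n\le\varphi(p^k).\tag{10}$$

### 5.1 The case ℓ ≥ 1

**Lemma 6.** If $k>s$ and $n\le\varphi(p^k)$, then $D$ is the same for $k$ and $k-1$.

*Proof.* By Lemma 1, $D$ records which scalars a filtered endomorphism of the complex $C=C(d_0,\dots,d_n)$ can induce on the homology of the graded pieces. So it depends only on the filtered homotopy type of $C$.

Define $\tilde C$ by (2) with $A$ in place of $R$. Its differential is injective on each graded piece. Its cokernel is $M=A/(x^n\xi)$, filtered by the ideals $(x_0\cdots x_{i-1})$.

The cone of $f_k:\tilde C\to\tilde C$ maps to both $C$ and the complex $f_k:M\to M$. Both maps are quasi-isomorphisms on graded pieces. The complexes are bounded, the filtrations are finite, and the graded pieces are $\mathbb Z_p$-free. So both maps are filtered homotopy equivalences.

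On $M$ we have $f_k=p\eta_kf_{k-1}$ by (10), and $\eta_k$ is a unit. Finally, the complexes with differentials $pf_{k-1}$ and $f_{k-1}$ have the same filtered endomorphisms, and both differentials vanish on the graded pieces. ∎

By the hypothesis of Theorem C, we may therefore assume that either $k=s$, or $k=s+1$ and $n>e$.

Condition 1 of Proposition 4 is (C1). Assume it, and rename $am$ as $m$. In (3) we then have $u_{i+1}\equiv u_i\pmod K$ for $i\ne\ell$. Put $v=u_\ell$ and $v'=u_{\ell+1}$, with $v'=v$ if $\ell=n$. Define $b_i\in\mathbb Z_p$ and $g_i\in R$ by
$$u_i=v+Kb_i,\quad g_i=v+b_i\nu\qquad(i\le\ell),$$
and by the same formulas with $v'$ for $i>\ell$. Since $\nu\equiv K\pmod x$ and $b_\ell=b_{\ell+1}=0$, the condition $u\in D$ says that the following system has a solution:
$$T_ix_i=x_iT_{i+1},\qquad (T_i-g_i)R\subset x_iR,\qquad (T_i-g_i)\ker x_{i-1}=0.\tag{11}$$
If $k=s$, then $x\nu=0$ and $T_i=g_i$ is a solution. The remaining case is the following lemma.

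**Lemma 7.** Let $k=s+1$ and $n>e$. Let $v,v',b_1,\dots,b_n\in\mathbb Z_p$ be arbitrary, with $v'=v$ if $\ell=n$. Then (11) is solvable if and only if

- $v\equiv v'\pmod p$, and
- $b_i\equiv b_j\pmod p$ whenever $K\le\hat\imath<\hat\jmath\le n$ and $e\mid\hat\jmath-\hat\imath$.

*Proof.* The ring $\mathcal O=R/\Phi R$ is a discrete valuation ring with uniformiser $x$. The valuations of $p$, $\xi$, $\nu$ are $e$, $K$, $K-1$. Let $F$ be its fraction field, and put $\bar R=R/\xi R$.

The ring $R$ consists of the pairs $(g,\bar g)\in\mathcal O\times\bar R$ with equal images in $\mathbb F_p[x]/(x^K)$. In these terms,
$$\xi R=x^K\mathcal O\times0,\qquad \ker\xi=\Phi R=0\times p\bar R.$$
The element $P_i=x_0\cdots x_{i-1}$ has valuation $\hat\imath$.

The system (11) also makes sense for $\ell=0$. If $T_1,\dots,T_n$ solve it, then $T_n^*,\dots,T_1^*$ solve it with $n-\ell$ in place of $\ell$ and the $g_i$ reversed.

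*Necessity.* Let $\tau_i$ be the $F\to F$ block of $T_i\otimes\mathbb Q_p$. Then $\tau=P_i\tau_iP_i^{-1}$ is independent of $i$. Put $S_i=T_i-g_i$.

We claim that $S_i$ kills $\Phi R$ for $i>\ell$. For $i=\ell+1$ this is part of (11). If it holds for $i$ and $z\in\Phi R$, then $xS_{i+1}z=(g_i-g_{i+1})xz=0$. Since $S_{i+1}z\in xR$ and $x$ is injective on $xR$, it holds for $i+1$. Consequently,
$$(\tau_i-g_i)\mathcal O\subset x\mathcal O\qquad(i>\ell).$$

Suppose in addition that $\hat\imath\le n$. Then $T_ix^{K-1}=x^{K-1}T_{i+K-1}$, so $S_i$ preserves $x^KR$. By (4), $p\in\Phi R+x^KR$, and therefore $pS_iR\subset x^KR$. The elements of $R/x^KR=A/(p\xi,x^K)$ killed by $p$ are the multiples of $\xi$. So $S_iR\subset\xi R+x^KR$, which gives
$$(\tau_i-g_i)\mathcal O\subset x^K\mathcal O\qquad(i>\ell,\ \hat\imath\le n).$$

For $i\le\ell$, apply these two conclusions to the adjoint system. The lattice dual to $\mathcal O$ in $F$ is $R\cap F=x^K\mathcal O$, so the dual of $x^h\mathcal O$ is $x^{K-h}\mathcal O$. We obtain $(\tau_i-g_i)x^{K-1}\mathcal O\subset x^K\mathcal O$, and also $(\tau_i-g_i)\mathcal O\subset x^K\mathcal O$ if $i\ge K$.

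Conjugating by $P_i$ gives, on both sides of $\ell$,
$$(\tau-g_i)\,x^{i+K-1}\mathcal O\subset x^{i+K}\mathcal O\quad(1\le i\le n),$$
$$(\tau-g_i)\,x^{\hat\imath}\mathcal O\subset x^{\hat\imath+K}\mathcal O\quad(K\le\hat\imath\le n).$$
Now $\tau$ commutes with $p$, and $p\mathcal O=x^e\mathcal O$. The first line therefore gives $g_i\equiv g_{i+e}\pmod{x\mathcal O}$. If $\ell<n$, the choice $i=\min(\ell,n-e)$ yields $v\equiv v'\pmod p$. For $i,j$ as in the lemma, the second line gives $g_i\equiv g_j\pmod{x^K\mathcal O}$, and hence $b_i\equiv b_j\pmod p$.

*Sufficiency.* The data $(v,v',b)$ for which (11) is solvable form a module. We give three families of solutions.

(i) The choice $T_i=1$ realises $(1,1,0)$. The choice $T_i=0$ for $i\le\ell$ and $T_i=\Phi$ for $i>\ell$ realises $(0,p,0)$, since $\Phi\equiv p\pmod\xi$.

(ii) Suppose $b_i\equiv\beta(\hat\imath)\pmod p$ for all $i$, where $\beta:\mathbb Z\to\mathbb Z_p$ has period $e$. Define $U\in\operatorname{End}_{\mathbb Q_p}F$ by $Ux^h=\beta(h)x^h$ for $0\le h<e$. Then $(U-\beta(h))x^h\mathcal O\subset x^{h+1}\mathcal O$ for all $h\in\mathbb Z$. Put
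$$T_i(g,\bar g)=\big(\nu P_i^{-1}U(P_ig),\ b_i\nu\bar g\big).$$
Then $T_i-b_i\nu$ maps $R$ into $\xi R$ and kills $\Phi R$. The relation $T_ix_i=x_iT_{i+1}$ holds in each coordinate. This realises $(0,0,b)$.

(iii) Let $j\le n$ satisfy $\hat\jmath>n$, so that $j>\ell$ and $n-j\le K-2$. We realise $v=v'=0$ and $b_i=\delta_{ij}$.

Let $\gamma:F\to\mathbb Q_p$ be the coefficient of $1$ in the basis $1,x,\dots,x^{e-1}$. Then $\gamma(x^h\mathcal O)=p^{\lceil h/e\rceil}\mathbb Z_p$. Put $T_i=0$ for $i\le\ell$, and
$$T_i(g,\bar g)=\big(0,\ \delta_{ij}\nu\bar g-\gamma(x^{i-j}g)\,x^{K-1+j-i}\big)\qquad(i>\ell).$$
To see that $T_i$ preserves $R$, we check that the second coordinate lies in $p\bar R$.

- For $i>j$, the value of $\gamma$ is divisible by $p$.
- For $i=j$, use $\nu\equiv x^{K-1}\pmod p$ and the compatibility of $g$ and $\bar g$.
- For $i<j$, put $c=\lfloor(j-i)/e\rfloor$. The value of $\gamma$ lies in $p^{-c}\mathbb Z_p$. Since $e\ge K$, we have $K-1+j-i\ge1+(c+1)(K-1)$. Since $x^K\in px\bar R$, it follows that $x^{K-1+j-i}\in p^{c+1}\bar R$.

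The map $T_i-\delta_{ij}\nu$ depends only on $g$, so it kills $\Phi R$. Its image lies in the augmentation ideal $xR$, because $K-1+j-i\ge1$. The relations $T_ix_i=x_iT_{i+1}$ follow from the formula and from $x\nu=0$ in $\bar R$. So (11) holds. Taking adjoints realises $b_i=\delta_{ij}$ also when $\hat\jmath<K$.

Given data as in the lemma, use (i) to make $v=v'=0$. Then use (iii) to adjust the $b_j$ with $\hat\jmath\notin[K,n]$ so that (ii) applies. ∎

To finish part (a), normalise $u_\ell=1$. If $\ell<n$, then $v'=\mu_\ell'/\mu_\ell$, so $v\equiv v'\pmod p$ is (C2). Granting this, $1+Kb_i$ is congruent modulo $pK$ to $u_i$ for $i\le\ell$, and to $u_i/v'$ for $i>\ell$. So $b_i\equiv b_j\pmod p$ is the congruence in (C3). Together with (3) and Proposition 4, this proves (a).

### 5.2 The case ℓ = 0

Here $Z_0=\mathbb Z_p\Theta_k$ and $x_i=x$ for $i\ge1$. As in §4, using $x^{i-1}R\cong\Lambda$ for $i\ge2$, a ladder amounts to a single map $T_1$ with
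$$T_1\Theta_k=u_1\Theta_k,\qquad (T_1-u_i)x^{i-1}R\subset x^iR\quad(1\le i\le n).$$
By Remark 2, the first equation is needed only modulo $x^n$.

Lifting to $A/(x^n)$, we see that $u\in D$ if and only if there is an endomorphism $V$ of $A/(x^n)$ with $Vx^{i-1}\in u_ix^{i-1}+(x^i)$ for all $i$ that preserves the image of
$$\mathcal L_k=\Theta_k(\mathbb Z_p+\xi A)=\mathbb Z_p\Theta_k+f_kA.$$
Indeed, by comparing constant terms, $V$ preserves this image exactly when it preserves $(f_k)$ and $V\Theta_k\in u_1\Theta_k+(f_k)$.

In the range of (10), $\mathcal L_k=p\eta_k\mathcal L_{k-1}$ modulo $x^n$. Conjugation by $\eta_k$ does not change the diagonal of $V$, so $D$ is the same for $k$ and $k-1$. In this range the congruences (1) with $j=k$ are vacuous. So again we may assume that $k=s$, or that $k=s+1$ and $n>e$.

We have $f_k=xN_k$. By (5) and (9), a suitable restriction of $V$ to the ideal $(x)$ exists exactly when $(u_2,\dots,u_n)$ satisfies (9) in length $n-1$. This is (1) for $p^{j-1}<i\le n+1-p^j$. It remains to choose $V(1)$.

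If $k=s$, then $\Theta_k=1$ and we take $V(1)=u_1$.

Let $k=s+1$ and $n>e$. Modulo $p$ we have $\Phi\equiv x^e$ and $f_k\equiv x^{pK}$. Comparing coefficients of $x^e$ in $V\Phi\in u_1\Phi+(f_k)$ gives $u_{e+1}\equiv u_1\pmod p$.

Conversely, assume this congruence, and let $V$ be given on $(x)$. Since $u_{e+1}$ is a unit, $Vx^e=u_{e+1}x^eg$ for some $g\in1+xA$. Replace $V$ by $g^{-1}V$, which has the same diagonal and still preserves $(f_k)$. Then $\theta=\Phi-p\in(x)$ satisfies $V\theta\equiv u_1\theta\pmod p$. Setting
$$V(1)=u_1+(u_1\theta-V\theta)/p$$
gives $V\Phi=u_1\Phi$, as required.

By (3), the congruence $u_{e+1}\equiv u_1$ says that $m_1\cdots m_e\equiv m_1'\cdots m_e'\pmod p$. All these conditions are unchanged when $m$ is multiplied by a unit, so Proposition 4 gives (b). ∎
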